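\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\claim}[2]{\begin{itemize}\item[(#1)] #2\end{itemize}}

\title{Matchings in hypergraphs of arbitrary uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is an absolute constant $n_0$ with the following property. If $k\ge3$, $1\le l\le k-1$, $n\ge n_0$ and $0\le m\le n/k-3/2$, then every $k$-uniform hypergraph $H$ on $n$ vertices with
$\delta_l(H)>\binom{n-l}{k-l}-\binom{n-l-m}{k-l}$
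has a matching of size $m+1$. The degree bound is best possible. Lu, Yu, and Yuan obtained this conclusion for $l>k/2$, $m$ close to $n/k$, and $n$ large in terms of $k$. Here $k$ may be as large as a constant fraction of $n$. For large $k$, the constant $3/2$ can be replaced by $1+\varepsilon$, but not by $1$. The proof uses Ling's recent stability theorem for the Erd\H{o}s matching problem.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called \emph{edges}, of a vertex set $V(H)$. A \emph{matching} is a family of disjoint edges, and $\nu(H)$ is the largest size of a matching. The \emph{minimum $l$-degree} $\delta_l(H)$ is the least number of edges through a set of $l$ vertices.

Given a partition $U,W$ of an $n$-set with $|W|=m$, let $H_k^k(U,W)$ consist of the $k$-sets that meet $W$. It has no matching of size $m+1$, and its minimum $l$-degree is the right side of
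\begin{equation}\label{deg}
\delta_l(H)>\binom{n-l}{k-l}-\binom{n-l-m}{k-l}.
\end{equation}
The $l$-degree version of the matching problem of Erd\H{o}s \cite{Er} asks when \eqref{deg} forces $\nu(H)\ge m+1$. We write $n=k(m+1)+r$, so that $r$ counts the vertices missed by such a matching.

Most of the known results assume that $n$ is large in terms of $k$. K\"uhn, Osthus, and Treglown \cite{KOT} and Khan \cite{Kh} settled the case $(k,l)=(3,1)$, and Han \cite{Han1} settled $l=k-1$ with $r\ge1$. Lu, Yu, and Yuan \cite{LYY} proved the implication for $l>k/2$, $m$ close to $n/k$, and $r\ge(k-l)\lceil (k-l)/(2l-k)\rceil$. Chang, Ge, Han, and Wang \cite{CGHW} extended it to $l\ge k/2$ and all $r\ge k-l$, and to $r\ge2$ when $k/2\le l<2k/3$. After the proof of Feige's conjecture \cite{Fu,NW}, Han, Lu, Wang, and Yuan \cite{HLWY} determined the $l$-degree threshold for perfect matchings for every fixed $k$; see also \cite{MS}.

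Much less is known when $k$ grows with $n$. For $l=1$, the ranges of Bollob\'as, Daykin, and Erd\H{o}s \cite{BDE} and Huang and Zhao \cite{HZ} were improved to $n>2k(m+1)$ by Zhang, Cao, and Lu \cite{ZCL}. For general $l$, Kupavskii \cite{Ku} treated the case where $n$ is at least quadratic in $k$ and $ml$ is small compared with $k$. Huang and Zhang \cite{HZg} treated $m=1$, $l\ge2$ and $n\ge2k+2l-3$. The original conjecture of Erd\H{o}s, which concerns the number of edges, has just been proved for all $n$ above an absolute constant by Iarovikova et al.\ \cite{IKK} and by Ling \cite{Li}. We prove a theorem of the same kind for every minimum degree.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that, for all integers $k\ge3$, $1\le l\le k-1$, $n\ge n_0$ and $0\le m\le n/k-3/2$, every $k$-graph $H$ on $n$ vertices satisfying \eqref{deg} has $\nu(H)\ge m+1$.
\end{theorem}

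This is the case $\varepsilon=1/2$ of the following result.

\begin{theorem}\label{full}
For every $0<\varepsilon\le1$ there is $n_0=n_0(\varepsilon)$ such that the following holds. Let $k\ge3$, $1\le l\le k-1$, $m\ge0$, and $n=k(m+1)+r$ with $r\ge\varepsilon k$. Suppose that
\[
k\ge n_0,\qquad\text{or}\qquad n\ge n_0\ \text{ and }\ r\ge\min\{l,k-l\}.
\]
Then every $k$-graph $H$ on $n$ vertices satisfying \eqref{deg} has $\nu(H)\ge m+1$.
\end{theorem}

Taking $\varepsilon=1/k$ recovers the theorem of Lu, Yu, and Yuan. The $k$-graph $H_k^k(U,W)$ shows that \eqref{deg} cannot be weakened. In Section~\ref{sec:end} we recall why no constant lower bound on $r$ suffices.

As in \cite{LYY}, we distinguish whether $H$ is close to $H_k^k(U,W)$. If it is not, we combine absorption \cite{RRS} with fractional matchings \cite{AFHRRS}. The difficulty is that, for large $k$, deleting one edge can destroy all edges through a given $l$-set. We therefore delete edges one at a time, each drawn from a well spread perfect fractional matching of the current hypergraph. This cancels the first-order change in every density, and the second-order changes have a convergent sum.

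Section 2 collects estimates for random subsets, and Section 3 treats hypergraphs close to $H_k^k(U,W)$. Sections 4, 5 and 6 provide the absorbers, the fractional matchings and the deletion process. Section 7 deals with bounded $m$, and Section 8 completes the proof. The only recent result that we use is Theorem~\ref{ling}, from the preprint \cite{Li}.

We close with notation. Put $V=V(H)$ and
\[
j=k-l,\qquad u=n/k,\qquad \alpha=1-(1-1/k)^j,\qquad\text{so that}\quad j/(2k)\le\alpha\le j/k .
\]
A \emph{tail} is an $l$-set and a \emph{head} is a $j$-set. The \emph{link} of a set $S$ consists of the sets $T$ disjoint from $S$ with $S\cup T\in H$. For $S\subseteq X$, let $d_X(S)$ be the density of the link in $X\setminus S$, and let $d=d_V$. For a function $g$ on $b$-sets, $\mu_X(g)$ is its average over the $b$-subsets of $X$, and $\mu_X(g\mid v)$ is its average over those containing $v$. Families are identified with their indicators. Random sets are uniform unless stated otherwise.

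We work with sequences of hypergraphs, along which $k$ and $l$ may vary. The letters $c,C$ denote positive constants, and ``almost all'' means all but a fraction $o(1)$. In Sections 3--6 we have $u\to\infty$. If $|W|=(1+o(1))u$, then the heads meeting $W$ have density $(1+o(1))\alpha$, and those with exactly one vertex in $W$ have density at least $\alpha/3$. Likewise, \eqref{deg} with $m=u-O(1)$ gives
\begin{equation}\label{adeg}
d(S)\ge(1-o(1))\alpha\quad\text{for every tail }S.
\end{equation}
Deleting $o(u)$ vertices changes the density of a family of $O(k)$-sets by $o(1)$, and that of a family of heads by $o(\alpha)$.

\section{Densities in random subsets}

Let $|X|=x$. A function $g$ on $\binom Xb$ has an orthogonal decomposition $g=g_0+g_1+\cdots$ into the eigenspaces of the Johnson scheme. Here $g_0=\mu_X(g)$ and
$g_1(Z)=\frac{x-1}{x-b}\sum_{v\in Z}(\mu_X(g\mid v)-\mu_X(g))$.
Norms are $L^2$ norms for the uniform measure. Computing $\|g_1\|$ gives
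\begin{equation}\label{lev}
\sum_{v\in X}(\mu_X(g\mid v)-\mu_X(g))^2\le\frac xb\Var g .
\end{equation}
For $a+b\le x$, consider the operator sending $g$ to the function $A\mapsto\mu_{X\setminus A}(g)$ on $\binom Xa$. It respects the decompositions, and its squared singular value on the $i$th eigenspace is
\[
\frac{(a)_i(b)_i}{(x-a)_i(x-b)_i}\le\lambda^{2i},\qquad\text{where}\quad\lambda^2=\frac{ab}{(x-a)(x-b)};
\]
see \cite{GM}. Consequently, for a random $z$-set $Z$ with $z\ge b$,
\begin{equation}\label{var}
\Var\mu_Z(g)\le\min\Big\{\frac bz\|g\|^2,\ \frac bz\|g_1\|^2+\frac{b^2}{z^2}\|g\|^2\Big\}.
\end{equation}
A \emph{density} on $\binom Xa$ is a nonnegative function $f$ of mean $1$. If $A\sim f$, then
\begin{align}
\E|\mu_{X\setminus A}(g)-\mu_X(g)|&\le\lambda\|f\|\|g\|,\label{pert}\\
|\E\mu_{X\setminus A}(g)-\mu_X(g)|&\le\lambda\|f_1\|\|g_1\|+\lambda^2\|f\|\|g\|.\label{drift}
\end{align}
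A random $z$-superset of $A$ has density $f^{(z)}(Z)=\mu_Z(f)$. Replacing $A$ by this superset leaves the left side of \eqref{drift} unchanged, so we may use $f^{(z)}$ and $z$ on the right. Also, \eqref{pert} and induction show that boundedly many random disjoint $O(k)$-sets are \emph{asymptotically independent} when $x/k\to\infty$: the probability that they lie in prescribed families is the product of the densities, plus $o(1)$.

\begin{lemma}\label{one}
If $x\ge2b$, $g:\binom Xb\to[0,1]$, and $\mu_X(g\mid v)\le\gamma\le1$ for all $v$, then $\|g_1\|^2\le5\sqrt\gamma\,\mu_X(g)$.
\end{lemma}
\begin{proof}
Put $\mu=\mu_X(g)\le\gamma$. The coefficients of $g_1$ have absolute value at most $2\gamma$. Hoeffding's comparison with sampling with replacement \cite{Ho} gives $\E g_1^4\le12\|g_1\|^4+8\gamma^2\|g_1\|^2$. H\"older's inequality gives $\|g_1\|^8=(\E gg_1)^4\le\mu^3\E g_1^4$. Hence $\|g_1\|^4\le24\mu^3$ or $\|g_1\|^6\le16\gamma^2\mu^3$.
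\end{proof}

For an $a$-graph $G$ on $X$ with $j\le a\le k$, let $\sigma(G)$ be the average of $\min\{1,kd_X(S)/j\}$ over the $(a-j)$-sets $S$, with links taken in $G$. We write $\sigma(X)$ for $\sigma(H[X])$.

\begin{lemma}\label{sig}
Let $G$ be as above and $a+k\le z\le x$.
\begin{itemize}
\item[(i)] Choose $S$ with density $\rho$ and add a random member of its link. The resulting density $f$ satisfies $\|f^{(z)}\|^2\le\E\big[\rho(S)^2(1+j/(kd_X(S)))\big]$. If $\sigma(G)>0$, then $G$ supports a density with $\|f^{(z)}\|^2\le2/\sigma(G)$.
\item[(ii)] For a random $z$-set $Z$ we have $\sigma(G)/3\le\E\sigma(G[Z])\le\sigma(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $S$ and let $Z\supseteq S$ be random. By \eqref{var}, $\xi=kd_Z(S)/j$ satisfies $\E\xi^2\le(\E\xi)^2+\E\xi$. In (i) the pair $(S,Z)$ has density $\rho(S)d_Z(S)/d_X(S)$, so the first bound follows from Jensen's inequality. For the second, take $\rho(S)=\min\{1,kd_X(S)/j\}/\sigma(G)$. The upper bound in (ii) is concavity. The lower bound follows from
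$\E\min\{1,\xi\}\ge\E\frac{\xi}{1+\xi}\ge\frac{(\E\xi)^2}{\E\xi+\E\xi^2}\ge\frac13\min\{1,\E\xi\}$.
\end{proof}

Part (i) of the next lemma is close to a concentration inequality of Frankl and Kupavskii \cite{FK}.

\begin{lemma}\label{samp}
Let $g:\binom Xa\to[0,1]$, $\mu=\mu_X(g)$ and $0<\gamma<1$. Let $Z_1,\dots,Z_t$ be random disjoint $a$-subsets of $X$, and let $Y$ be a random subset of a given size.
\begin{itemize}
\item[(i)] The probability that $\frac1t\sum g(Z_i)<(1-\gamma)\mu$ is at most $e^{-\gamma^2\mu t/4}$. If $|Y|\ge ta$, the same bound holds for $\mu_Y(g)$.
\item[(ii)] If $|Y|/a$ is large in terms of $\gamma$, then with probability at least $1-e^{-c(\gamma)|Y|/a}$ we have $|\mu_Y(g)-\mu|\le\gamma$ and $|\mu_Y(g\mid v)-\mu_X(g\mid v)|\le\gamma$ for all $v\in Y$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the Brascamp--Lieb inequality of \cite{BCLM}: for positive functions $F_i$,
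\begin{equation}\label{BL}
\E\prod_iF_i(Z_i)^{1/2}\le\prod_i(\E F_i)^{1/2}.
\end{equation}
To recall its proof, regard the $Z_i$ as segments of a random permutation, and evolve each $F_i$ by the random transposition semigroup. A transposition $\tau$ of positions changes at most two factors, so $\frac12\sum_i(F_i^\tau/F_i-1)\ge\prod_i(F_i^\tau/F_i)^{1/2}-1$. Thus the left side is nondecreasing in time, and its limit is the right side.

By \eqref{BL}, $\E\exp(-\theta\sum g(Z_i))\le\exp(-t\mu(\theta-\theta^2))$ for $\theta>0$. Choosing the $Z_i$ inside $Y$ and using Jensen's inequality, we get the same bound for $t\mu_Y(g)$. Taking $\theta=\gamma/2$ proves (i). Applied to $g$ and $1-g$, this also bounds additive deviations.

For (ii), define $\phi_v(Z)=\mu_{Z+v}(g\mid v)-\mu_{Z+v}(g)$ on the $2a$-subsets of $X-v$, and put $s_v=\|\phi_v\|^2$. Applying \eqref{lev} inside $(2a+1)$-sets gives $\sum_vs_v\le x/a$. For $v\in Y$,
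\[
\mu_{Y-v}(\phi_v)=\tfrac{a+1}{2a+1}\big(\mu_Y(g\mid v)-\mu_{Y-v}(g)\big),\qquad|\mu_{Y-v}(g)-\mu_Y(g)|\le a/|Y|,
\]
and likewise for $X$. Put $t=\lfloor(|Y|-1)/(2a)\rfloor$. After rescaling $\gamma$ and summing over $v$, it suffices to show the following: given $v\in Y$, the event $|\mu_{Y-v}(\phi_v)-\mu_{X-v}(\phi_v)|>\gamma$ has probability at most $Cs_ve^{-ct}$.

If $s_v$ exceeds a small constant $s_0(\gamma)$, this follows from (i). Otherwise the sets with $|\phi_v|>\gamma/4$ have density $\delta\le16s_v/\gamma^2$, while the event forces them to have density at least $\gamma/2$ in $Y-v$. Apply \eqref{BL} with $F_i=1/\delta$ on these sets and $F_i=1$ elsewhere. With Jensen's inequality, it bounds the probability by $2^{t/2}\delta^{\gamma t/4}\le\delta2^{-t}$.
\end{proof}

Let $H^{(z)}$ be the $z$-graph of all $z$-sets containing an edge.

\begin{lemma}\label{KK}
If $H$ satisfies \eqref{deg}, $S$ is a tail and $j\le b\le n-l-m$, then fewer than $\binom{n-l-m}{b}$ of the $b$-subsets of $V\setminus S$ contain no member of the link of $S$. Thus $H^{(l+b)}$ satisfies \eqref{deg}, with the same $l$ and $m$. Also, for any $H$, any $X\subseteq V$ and $k\le a\le b<x$,
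\[
\mu_X(H^{(b)})\ge\mu_X(H^{(a)})^{(x-b)/(x-a)}.
\]
\end{lemma}
\begin{proof}
By Lov\'asz's form of the Kruskal--Katona theorem \cite{Lo}, a family of $\binom ya$ sets of size $a$, with $y\ge a$ real, contains at least $\binom y{a'}$ subsets of each size $a'\le a$. Apply this to the $b$-sets in question for the first assertion. For the last, apply it to the complements of the sets in $H^{(a)}[X]$, noting that $(y-i)/(x-i)$ is nonincreasing in $i$.
\end{proof}

\section{Hypergraphs close to $H_k^k(U,W)$}

Call a sequence $H$ \emph{extremal} if there are sets $W$ with $|W|=(1+o(1))u$ and $\sigma(V\setminus W)=o(1)$. Call it \emph{non-extremal} if no subsequence is extremal.

\begin{lemma}\label{heavy}
Suppose that $W$ witnesses extremality and that $d(S)\ge(1-o(1))\alpha$ for almost all tails. Then almost all $k$-sets with exactly one vertex in $W$ are edges. If $l=1$ and $k\ge3$, the same holds for those with exactly two.
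\end{lemma}
\begin{proof}
The tails avoiding $W$ have density at least $c$, and almost all of them have $d_{V\setminus W}(S)=o(\alpha)$. So for almost all of them, the heads meeting $W$ that are missing from the link have density $o(\alpha)$. The heads of each stated type have density at least $c\alpha$.
\end{proof}

The following lemma is proved in Section 6, independently of the rest of this section.

\begin{lemma}\label{complete}
There is an absolute constant $\kappa_0>0$ such that, for all $h\ge2$, every $h$-graph $G$ on a set $X$ with $|X|\ge h/\kappa_0$ and $\min_v\mu_X(G\mid v)\ge1-\kappa_0$ has a matching of size $\lfloor|X|/h\rfloor$.
\end{lemma}

\begin{lemma}\label{ext}
Let $k\ge3$, $u\to\infty$, and $n=k(m+1)+r$ with $1\le r<2k$. If $H$ is extremal and satisfies \eqref{deg}, then $\nu(H)\ge m+1$ for large $n$.
\end{lemma}
\begin{proof}
Put $h=k-1$ and $\kappa=\min\{\kappa_0/3,1/30\}$. By Lemma~\ref{heavy} there is a set $W_1$ with $(1-o(1))u\le|W_1|\le m$ such that each $w\in W_1$ forms an edge with almost all $h$-subsets of $U_1=V\setminus W_1$.

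An $h$-subset of $U_1$ is \emph{good} if it forms an edge with at least $(1-\kappa)|W_1|$ vertices of $W_1$. The family $\G$ of good sets has density $1-o(1)$. A vertex $v\in U_1$ is \emph{bad} if $\mu_{U_1}(\G\mid v)<1-\kappa$. By \eqref{lev} there are $o(u)$ bad vertices. A set is \emph{useful} if it is the disjoint union of one edge and some good sets, possibly none.

\claim{1}{Let $X\subseteq U_1$ omit $o(u)$ vertices of $U_1$, and let $\beta=1-\mu_X(\G)$. Let $I\cap X=\emptyset$, and let $f$ be a density on $a$-subsets $Q$ of $X$ for which $I\cup Q$ is useful, with $a=O(k)$. Let $z=a+Ah$ with $A$ constant. If $\|f^{(z)}\|^2\le L$ and $L\beta=O(1)$, then $I\cup Z$ is useful for a fraction at least $(1-o(1))/L$ of the $z$-sets $Z\subseteq X$.}
Indeed, by \eqref{drift}, a random $h$-set disjoint from $Q\sim f$ fails to be good with probability at most $\beta+O(\sqrt{L\beta}/u)=o(1)$. So $I\cup Z$ is useful with probability $1-o(1)$ for $Z\sim f^{(z)}$. Now apply Cauchy--Schwarz.

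Fix a small constant $\gamma>0$. Call $v\in U_1$ \emph{rich} if $Z+v$ is useful for at least a fraction $\gamma$ of the $3h$-sets $Z\subseteq U_1-v$.

\claim{2}{Every bad vertex is rich.}
For a tail $S\subseteq U_1$, let $\beta(S)$ be the fraction of the heads with exactly one vertex in $W_1$ that are missing from its link. By \eqref{adeg}, $d_{U_1}(S)\ge\alpha\beta(S)/3-o(\alpha)$. If $v$ is bad, then $\beta(S)$ has average at least $\kappa^2$ over the tails through $v$. Hence the link of $v$ in $U_1$ has $\sigma\ge\kappa^2/7$. Apply Lemma~\ref{sig}(i) and (1), with $I=\{v\}$ and $A=2$.

\claim{3}{For some $i\in\{2,3\}$, a random $i$-subset of $W_1$ and a random $(3h+1-i)$-subset of $U_1$ have a useful union with probability at least $c$.}
If $l=1$, use Lemma~\ref{heavy} and (1). If $l\ge2$, consider the tails with exactly two vertices in $W_1$. In the link of each, the heads with at most one vertex in $W_1$ have density at least $\alpha/4$. So either a constant fraction of the pairs in $W_1$ have a link in $U_1$ with $\sigma\ge c$, or a constant fraction of the triples have a link in $U_1$ of density at least $c$. Apply (1), using Lemma~\ref{sig}(i) in the first case and the uniform density on the link in the second.

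Form $W$ from $W_1$ by adding all bad vertices, and then adding rich vertices until $|W|\ge m+1$ or none remain. Then $|W\setminus W_1|=o(u)$. Put $U=V\setminus W$.

Suppose for (4)--(6) that $|W|\le m$, so that $U$ has no rich vertex. Put $D=m-|W|$. For $w\in W$, let $\beta_w$ be the density of $h$-subsets of $U$ outside the link of $w$. Put $\Delta=D+\sum_{w\in W}\beta_w$, so that $\Delta=o(u)$.

\claim{4}{$\sigma(U)>\Delta/(2u)$.}
Let $S\subseteq U$ be a tail, and define $\beta_w(S)$ like $\beta_w$, using only $h$-sets containing $S$. By \eqref{deg}, the number of edges of $H[U]$ through $S$ exceeds
\[
\binom{|U|-l}{j}-\binom{|U|-l-D}{j}+\binom{|U|-l}{j-1}\sum_{w\in W}\beta_w(S).
\]
Since $D=o(u)$, this gives $kd_U(S)/j>(D+\sum_w\beta_w(S))/(2u)$. The right side is less than $1$, so averaging proves (4).

Let $f$ be a density on $H[U]$ with $\|f^{(2k)}\|^2\le2/\sigma(U)$.

\claim{5}{We may assume that $\Delta\ge c$.}
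Otherwise pass to a subsequence with $\Delta=o(1)$, so that $|W|=m$. For an $h$-set $T\subseteq U$, let $g(T)$ be the fraction of $w\in W$ with $T+w\notin H$. Then $\mu_U(g)=\Delta/m\le3\sigma(U)$, and $\mu_U(g\mid v)\le|U|\Delta/(hm)=o(1)$ for all $v$. By Lemma~\ref{one}, $\|g_1\|^2=o(\sigma(U))$.

Choose $e\sim f$, and then random disjoint $h$-sets $T_w\subseteq U\setminus e$ for $w\in W$. By \eqref{drift}, the expected number of $w$ with $T_w+w\notin H$ is at most $\Delta+m\cdot o(1/u)=o(1)$. This gives a matching of size $m+1$.

\claim{6}{Let $A$ be a large constant. Among $\lfloor u/(100A)\rfloor$ random disjoint subsets of $U$ of size $z=(A+3)h+1$, at least $D+1$ are useful with probability at least $c/u$.}
We have $1-\mu_U(\G)=O(\Delta/u)=O(\sigma(U))$. By (1), the useful $(3h+1)$-subsets of $U$ have density $\mu\ge\sigma(U)/3\ge\Delta/(6u)$. Let $f'$ be the uniform density on them. As $U$ has no rich vertex, Lemma~\ref{one} and \eqref{var} give
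\[
\|f'^{(z)}\|^2\le1+\frac{\theta}{A\mu},\qquad\text{where}\quad\theta=32\sqrt\gamma+16/A .
\]
By (1) again, the useful $z$-sets have density at least $\frac13\min\{1,A\mu/\theta\}$. Choose $\gamma$ and $A$ so that $\theta\le1/4800$. Then the expected number of useful sets in (6) is at least $2\Delta\ge D+\Delta$, and (6) follows from (5).

We now return to both cases, and choose the following random disjoint blocks in $U$.
\begin{itemize}
\item Type 0: $\lfloor u/10\rfloor$ blocks of size $h$.
\item Type 1: $\lfloor u/100\rfloor$ blocks of size $3h$.
\item Type 2: if $|W|\le m$, the sets in (6). Otherwise, $\lfloor u/100\rfloor$ blocks of size $3h+1-i$, paired with random disjoint $i$-subsets of $W_1$ as in (3).
\end{itemize}
Together they occupy at most half of $U$. Fix a small constant $\xi>0$. By Lemma~\ref{samp}, the following hold with probability $1-e^{-\Omega(u)}$.
\begin{itemize}
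\item[(a)] At most $\xi u$ blocks of type 0 are not good, and each $w\in W_1$ forms an edge with at least $u/25$ good blocks of type 0.
\item[(b)] Each $v\in W\setminus W_1$ forms a useful set with at least $\gamma u/300$ blocks of type 1.
\item[(c)] If $Y$ arises from $U$ by deleting all but at most $\xi u$ blocks of type 0 and at most $\xi u$ other blocks, then $\mu_Y(\G\mid v)\ge1-3\kappa$ for all $v\in Y$.
\end{itemize}
For (c), each choice of indices gives a uniformly random set $Y$, and there are only $e^{O(\xi\log(1/\xi))u}$ choices. By (3) and (6), we may also require that type 2 supplies $cu$ useful sets if $|W|>m$, and $D+1$ if $|W|\le m$.

Use (b) to cover $W\setminus W_1$ greedily by disjoint useful sets. Let $p$ be the number of useful sets chosen so far, and $q$ the number of unused vertices of $W_1$. At this point $p+q=|W|$. Each useful set of type 2 raises $p+q$ by $1$ if $|W|\le m$, and lowers it by $i-1$ otherwise. So after taking $o(u)$ of them we have $p+q\in\{m+1,m+2\}$.

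Take also the good blocks of type 0. By (c) and Lemma~\ref{complete}, the rest of $U$ splits into good sets and fewer than $h$ further vertices. Altogether we have $p$ edges and $q'$ good sets, all disjoint, where
\[
q'=\lfloor(n-q-pk)/h\rfloor\ge m+1-p
\]
because $r\ge1$. Also $q\ge m+1-p$.

Join an unused vertex of $W_1$ to one of these good sets if together they form an edge. Each such vertex has at least $u/25$ neighbours, and each good set has at most $\kappa|W_1|<u/25$ non-neighbours. By K\"onig's theorem, this bipartite graph has a matching of size $\min\{q,q'\}$. With the $p$ edges, it gives $\nu(H)\ge m+1$.
\end{proof}

\section{Absorbing lemmas}

The absorbers below are variants of those of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS} and of H\`an, Person, and Schacht \cite{HPS}.

\begin{lemma}\label{abs1}
Let $k\ge3$ be fixed, let $H$ satisfy \eqref{deg} with $m=u-O(1)$, and put $a=\min\{l,j+1\}$. For large $n$ there are $O(\log^2n)$ disjoint $k^2$-sets, each having a perfect matching, with the following property. For every $(k+a-1)$-set $R$, at least $\log n$ of these sets $Z$ are disjoint from $R$ and satisfy $\nu(H[Z\cup R])\ge k+1$.
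\end{lemma}
\begin{proof}
We first prove an exchange property.
\claim{1}{For every $a$-set $A$ and $v\notin A$, there are $\Omega(n^{k-1})$ sets $T$ in the link of $v$ that contain a member of the link of $A$.}
If $l>j$, choose an $(l-1)$-set $T'$ in the link of $A$, and add a head from the link of $T'+v$. If $l\le j$, then $A$ is a tail. By Lemma~\ref{KK}, the $(k-1)$-sets containing a member of its link have density at least $1-(1-1/k)^{k-1}-o(1)$. The link of $v$ has density at least $\alpha-o(1)$. So it suffices that $(1-1/k)^{k-1}+(1-1/k)^{\lceil k/2\rceil}<1$. For $k\ge9$ this follows from $(8/9)^8+e^{-1/2}<1$, and for $3\le k\le8$ it is a direct calculation. This proves (1).

Write $R=F_0\cup\{r_1,\dots,r_k\}$, and choose an edge $e=\{v_1,\dots,v_k\}$ avoiding $R$. For $i=1,\dots,k$, apply (1) to $F_{i-1}+r_i$ and $v_i$, choosing $T_i$ disjoint from all earlier sets. Let $F_i\subseteq T_i$ be the $a-1$ vertices missed by the resulting edge through $F_{i-1}+r_i$.

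The set $Z=e\cup\bigcup T_i$ has the perfect matching $\{T_i+v_i\}$, while $e$ and the edges $(T_i\setminus F_i)\cup F_{i-1}\cup\{r_i\}$ form a matching in $Z\cup R$. So each $R$ has $\Omega(n^{k^2})$ suitable sets $Z$. Take $\lceil\log^2n\rceil$ independent random $k^2$-sets and keep those with a perfect matching. With probability $1-o(1)$ they are disjoint and, by Chernoff's bound, work for all $R$.
\end{proof}

For large $k$ we can afford to waste a few vertices. Harris's inequality then removes the divisibility obstacles.

\begin{lemma}\label{abs2}
Let $k\to\infty$, let $H$ satisfy \eqref{adeg}, and fix $0<\xi,\beta<1/2$. In each of the following cases, let $\M$ be the stated family of $z$-sets.
\begin{itemize}
\item[(i)] $j/k\ge c$: here $b$ is a suitable constant, $z=bk+o(k)$ is suitably chosen, and $\M$ consists of the $z$-sets containing $b$ disjoint edges.
\item[(ii)] $j/k\to0$: here $b=1$, $z=l$, and $\M$ consists of all tails.
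\end{itemize}
Say that $Z\in\M$ \emph{absorbs} $R$ if $Z\cap R=\emptyset$ and $\nu(H[Z\cup R])\ge b+1$. There is $c'>0$ such that all but a fraction $\beta$ of the $\lfloor(1+\xi)k\rfloor$-sets $R$ are absorbed by at least a fraction $c'$ of the $z$-subsets of $V\setminus R$.
\end{lemma}
\begin{proof}
(i) Put $p=\lceil k/b\rceil$ and $H^+=H^{(bp)}$. Then $H^+$ has density at least a constant $c_1>0$ independent of $b$. For a $p$-set $P$, let $d^+(P)$ be the density of its link in $H^+$. By \eqref{var}, $d^+(P)<c_1/2$ with probability $O(1/b)$.

Choose a random set $R$, and $\lfloor(1+\xi/2)b\rfloor$ random disjoint $p$-sets inside it. If $b$ is large, then with probability at least $1-\beta/2$ some $b$ of them, say $R_1,\dots,R_b$, have $d^+\ge c_1/2$.

Next choose random disjoint sets $E_1,\dots,E_b$ of size $p$ and $T_1,\dots,T_b$ of size $(b-1)p+\lceil k^{2/3}\rceil$, all outside $R$. Put $E=\bigcup E_i$. For each $i$, the event that $E\in H^+$ and $d^+(E_i)<c_1/(2b)$ has probability at most $c_1/(2b)$. So, with probability at least $c_1/2$, we have $E\in H^+$ and $d^+(E_i)\ge c_1/(2b)$ for all $i$. By \eqref{pert}, this remains true up to $o(1)$ after conditioning on $R$, for almost all $R$. Also by \eqref{pert}, with probability $1-o(1)$ the links of the chosen $p$-sets keep their densities, up to $o(1)$, in each set $V\setminus(R\cup E\cup T_1\cup\dots\cup T_{i-1})$.

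In this set, select vertices independently so that the expected number selected is $(b-1)p+k^{2/3}/2$. With probability $1-o(1)$ the number selected lies between $(b-1)p$ and $|T_i|$. Containing a member of the link of $R_i$, and containing a member of the link of $E_i$, are increasing events, so they are positively correlated by Harris's inequality. It follows that, given the earlier choices, both $R_i\cup T_i$ and $E_i\cup T_i$ contain an edge with probability at least $c_1^2/(5b)$.

If this happens for all $i$, then $Z=E\cup\bigcup T_i$ absorbs $R$: the sets $E_i\cup T_i$ give $b$ edges, and the sets $E$ and $R_i\cup T_i$ give $b+1$. The assertion follows with $c'=(c_1/4)(c_1^2/(5b))^b$.

(ii) Put $p=\lfloor\xi k/2\rfloor$. In a random set $R$, take random disjoint sets $R_1,R_2$ of sizes $l,2p$. Outside $R$, choose in turn random disjoint sets $A_0,A_1,A_2$ of sizes $l-2p,p,p$. By \eqref{pert}, with probability $1-o(1)$ the links of the tails $R_1$ and $R_2\cup A_0$ have density at least $j/(3k)$ in the sets from which $A_1$ and $A_2$ are chosen.

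By \eqref{var} and Cauchy--Schwarz, a random $p$-set contains a member of such a link with probability at least $\xi/10$. Hence, for almost all $R$, both $R_1\cup A_1$ and $R_2\cup A_0\cup A_2$ contain an edge with probability at least $\xi^2/200$. In that event the tail $A_0\cup A_1\cup A_2$ absorbs $R$.
\end{proof}

\section{Fractional perfect matchings}

We use the following special case of Theorem 1.3 of Ling \cite{Li}. A \emph{clique} is the family of all $a$-subsets of an $(at-1)$-set. A \emph{cover} is the family of all $a$-sets meeting a given $(t-1)$-set.

\begin{theorem}[Ling]\label{ling}
There are absolute constants $K_0,L$ such that the following holds for $a\ge2$, $t\ge3$, $a+t\ge K_0$ and $N\ge at$. Let $M=\max\{\binom{at-1}{a},\binom Na-\binom{N-t+1}{a}\}$ and $0\le\eta<1/L$. If $\T\subseteq\binom{[N]}{a}$ has $\nu(\T)<t$ and $|\T|\ge(1-\eta)M$, then some clique or cover $\T_0$ satisfies $|\T_0|\ge(1-L\eta)M$ and $|\T\triangle\T_0|\le L\eta M$.
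\end{theorem}

For bounded $t$, the proof in \cite{Li} is computer assisted. We need that case only in Section 7.

\begin{lemma}\label{ST}
Let $t\to\infty$, $N\ge(j+1-o(1))t$ and $\alpha'=1-(1-t/N)^j$. If $\T\subseteq\binom{[N]}j$ has $\nu(\T)<t$ and density at least $(1-o(1))\alpha'$, then it differs from a cover by a family of density $o(\alpha')$.
\end{lemma}
\begin{proof}
This is immediate for $j=1$. For $j\ge2$, a cover has density $(1+o(1))\alpha'$, and a clique has density at most $(jt/N)^j$. The ratio $(jx)^j/(1-(1-x)^j)$ increases with $x$, and is at most $4/5$ at $x=1/(j+1)$. So cliques are excluded in Theorem~\ref{ling}.
\end{proof}

A density $f$ supported on $H$ is \emph{$K$-smooth} if $\|f^{(2k)}\|\le K$. It is \emph{perfect} if all vertices are equally likely to lie in $e\sim f$. Equivalently, $f_1=0$, and $f$ is a multiple of a perfect fractional matching. We consider three regimes:
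\[
\text{(A) $k$ is fixed;}\qquad\text{(B) $k\to\infty$ and $l\ge ck$;}\qquad\text{(C) $k\to\infty$ and $l=1$.}
\]

\begin{lemma}\label{frac}
Let $k\ge2$, and assume (A), (B) or (C). Suppose that, uniformly in $v\in V$, almost all tails through $v$ have $d(S)\ge(1-o(1))\alpha$. If $K\to\infty$ and $H$ supports no perfect $K$-smooth density, then some subsequence of $H$ is extremal.
\end{lemma}
\begin{proof}
As in \cite{AFHRRS}, we use duality. The $K$-smooth densities form a compact convex set, which is nonempty by Lemma~\ref{sig}. So there is $w:V\to\mathbb R$ with $w(V)=0$ such that
\begin{equation}\label{dual}
\E_{e\sim f}w(e)>0\quad\text{for every $K$-smooth }f,
\end{equation}
where $w(Q)=\sum_{v\in Q}w(v)$. Scale $w$ so that $\sum_v\min\{|w(v)|,w(v)^2\}=u$.

Write $w=w'+w''$, where $w'=w1_{\{|w|>1\}}$. Then $\sum|w'|$, $\sum(w'')^2$ and $|w''(V)|$ are at most $u$. Thus, if $|X|\ge n/2$, $|w''(X)|\le2u$ and $q=O(k)$, a random $q$-subset $Q$ of $X$ satisfies
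\begin{equation}\label{mom}
\E|w'(Q)|=O(q/k),\qquad\E w''(Q)^2=O(q/k).
\end{equation}
Call a tail \emph{fine} if $d(S)\ge(1-o(1))\alpha$ and $|w''(S)|\le u$. Almost all tails through each vertex are fine. If $S$ is fine and $T$ is a random member of its link, then \eqref{mom} and Cauchy--Schwarz give $\E|w(T)|=O(1)$.

Let $\eta\to0$ sufficiently slowly, and let $B$ consist of the $\lceil\eta u\rceil$ lightest vertices. Choose a random $v\in B$, a random fine tail through $v$, and a random member of its link. The resulting density is $O(\eta^{-1/2})$-smooth. In (A) and (B) this follows from Lemma~\ref{sig}(i), since the tail has density $O(|S\cap B|/\eta)$. In (C), the density of the edge $e$ is itself $O(|e\cap B|/\eta)$.

Now \eqref{dual} gives $w(B)\ge-C|B|$. Put $\tau=-\max_Bw$, so that $\tau\le C$. Also $\tau>0$, as otherwise $\sum|w|=o(u)$. Raise $w$ to $-\tau$ on $B$, adding the change to $w'$. The total change is $o(u)$, so \eqref{dual} and \eqref{mom} persist, and now

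\claim{1}{$w\ge-\tau$, with equality on $B$; $w(V)=o(u)$; and $\sum\min\{|w|,w^2\}=(1+o(1))u$.}

Let $H^-=\{e\in H:w(e)\le0\}$. By \eqref{dual} and Lemma~\ref{sig}(i), $\sigma(H^-)\le2/K^2$. Call a fine tail \emph{positive} if its link in $H^-$ has density at most $\alpha/K$. Almost all tails are positive.

\medskip
\emph{Cases (A) and (B).} We first describe $w$.

\claim{2}{We can write $w=y-a/k+\zeta$, where $y\ge0$, $c\le a\le C$, $y(V)=(a+o(1))u$, $\zeta(V)=o(u)$ and $\sum\zeta^2=o(u)$. Moreover, some positive tail $S_0$ has $y(S_0)=0$ and $\zeta(S_0)=o(1)$.}

In (A), take $y=w+\tau$, $a=k\tau$ and $\zeta=0$. Here $\tau\ge c$ by (1). Since $\eta\to0$ slowly, $B$ contains a positive tail.

In (B), every positive tail has $w(S)\ge-C$, because most members $T$ of its link have $w(T)>-w(S)$. Let $S'$ contain each vertex independently with probability $p=l/n$. Couple it with a random tail $S$ so that one contains the other. Their difference is a random set of size $O(\sqrt k)$ in probability, so $w(S)-w(S')\to0$ in probability by \eqref{mom}.

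Put $\psi(x)=e^{-x}-1+x$. For fixed $\theta\ge1$, (1) gives
\[
\log\E e^{-\theta w(S')}=\sum_v\log\big(1+p(e^{-\theta w(v)}-1)\big)=p\sum_v\psi(\theta w(v))+o(1)=O_\theta(1).
\]
Using this bound with $2\theta$ and Cauchy--Schwarz, we get $\E e^{-\theta w(S')}\le e^{(C+1)\theta}+o(1)$. Therefore $\sum\psi(\theta w)\le C'\theta u$, with $C'$ independent of $\theta$. This remains true if $\theta\to\infty$ sufficiently slowly.

We have $\psi(x)\ge x^2/3$ for $x\le1$, and $\psi(x)\ge x/3$ for $x\ge1$. So $D=\{v:w(v)>1/\theta\}$ satisfies
\[
\sum_{v\notin D}w(v)^2=o(u),\qquad w(D)=O(u),\qquad|D|=O(\theta u)=o(n).
\]
Take $y=w1_D$ and $a=w(D)/u$; by (1), $a\ge1-o(1)$. The bounds on $\zeta$ follow. The tails avoiding $D$ have density $e^{-O(\theta)}$, so almost all of them are positive. By Chebyshev's inequality, almost all of them have $\zeta(S)=o(1)$. This proves (2).

Outside a family of density $o(\alpha)$, the heads in $V\setminus S_0$ have $\zeta(T)=o(1)$. Since $S_0$ is positive, the family $\T$ of heads in $V\setminus S_0$ with $y(T)\ge a-o(1)$ has density at least $(1-o(1))\alpha$. Also $\nu(\T)\le(1+o(1))u$. By Lemma~\ref{ST}, there is a set $W\subseteq V\setminus S_0$ of size $(1+o(1))u$ such that almost all heads with exactly one vertex in $W$ lie in $\T$. Put $b=y(V\setminus W)/u$. Averaging $y$ over these heads gives
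\[
a-o(1)\le(a-b)+b\,\frac{j-1}{k-1}.
\]
As $l\ge ck$, we get $b=o(1)$.

Let $y'=y1_{V\setminus W}$. If an edge $S\cup T$ avoids $W$ and is not in $H^-$, then one of $y'(S),\zeta(S),y'(T),\zeta(T)$ exceeds $a/4$. By the inequalities of Markov and Chebyshev, this concerns a fraction $o(1)$ of the tails and a fraction $o(\alpha)$ of the heads. Hence $\sigma(V\setminus W)=o(1)$.

\medskip
\emph{Case (C).} Here $\alpha=1-1/e+o(1)$ and $\mu_V(H^-)=O(K^{-2})$. Pass to a subsequence on which $\tau\ge c$ or $\tau=o(1)$. Put $\xi=k^{-1/3}$, and let $\T$ consist of the heads with $w(T)>\tau$ in the first case, and of those with $w(T)>-\xi$ in the second.

The density of $\T$ is at least $\alpha-o(1)$. In the first case, \eqref{lev} provides $v\in B$ whose link in $H^-$ has density $o(1)$, and the rest of its link lies in $\T$. In the second case, almost all vertices have $w(v)\le\xi$, so removing a random vertex from a random edge almost always gives a member of $\T$.

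Put $t=\lfloor u\rfloor$, and let $W$ consist of the $t-1$ heaviest vertices.

\claim{3}{$\T$ differs from the family of heads meeting $W$ by a family of density $o(1)$.}

Let $V'$ be a random $N$-subset of $V$, where $(k-1)t\le N\le kt$ will be specified. With probability $1-o(1)$ we have $|W\setminus V'|=o(u)$ and $\sum_{V'}\min\{|w|,w^2\}=(1+o(1))u$. We also have $|w(V')|\le\mu u$ for some $\mu=o(1)$ independent of $N$. By \eqref{pert}, the densities of $\T$ and of its part avoiding $W$ change by $o(1)$ on passing to $V'$. Fix such a set $V'$, and put $y=w+\tau\ge0$.

If $\tau\ge c$, take $N=\lfloor(k-2\mu/\tau)t\rfloor$. Then $y(V')\le k\tau t$, while every $T\in\T$ has $y(T)>k\tau$. So $\nu(\T[V'])<t$.

If $\tau=o(1)$, take $N=kt$ and put $\kappa=\tau+\xi+\mu$. Let $B'$ consist of the $\lceil\sqrt\kappa u\rceil$ heaviest vertices of $V'$. Suppose that $w(B')<\kappa u$. Then $|w|=o(1)$ on $V'\setminus B'$, and on this set $w$ has sum $o(u)$ and sum of squares $(1+o(1))u$. A random head misses $B'$ with probability $1-o(1)$. By the coupling used in (B) and the central limit theorem, its weight is asymptotically standard normal. Then $\T[V']$ has density $1/2+o(1)$, a contradiction. Hence $w(B')\ge\kappa u$, and
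\[
y(V'\setminus B')\le t\big((k-1)\tau-\xi\big).
\]
Every $T\in\T$ has $y(T)>(k-1)\tau-\xi$. So after discarding the heads meeting $B'$, which have density $o(1)$, we again have matching number less than $t$.

In either case, Lemma~\ref{ST} gives a $(t-1)$-set $W'\subseteq V'$ such that the members of $\T[V']$ avoiding $W'$ have density $o(1)$. Their number is least when $W'$ consists of the heaviest vertices of $V'$, and then $|W'\triangle W|=o(u)$. So the members of $\T$ avoiding $W$ have density $o(1)$ in $V'$, and hence in $V$. Comparing total densities proves (3).

If $\tau=o(1)$, then (3) shows that the edges avoiding $W$ have density $o(1)$, so $H$ is extremal. Suppose that $\tau\ge c$, and let $T$ be a random head with exactly one vertex in $W$. Since $w(W)=O(u)$,
\[
\E w(T)=\frac{w(W)}{|W|}+\frac{k-2}{n-|W|}\,w(V\setminus W)=o(1).
\]
By (3), $w(T)>\tau$ with probability $1-o(1)$. Moreover $w\ge w^*:=\min\{w,1\}$, and (1) shows that $w^*(T)$ is bounded in $L^2$. Thus $\E w(T)\ge\tau-o(1)$, a contradiction.
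\end{proof}

\section{Almost perfect matchings}

Suppose that we are given families $\B_t$ of $tk$-subsets of $V$. For $X\subseteq V$, put $t(X)=\lfloor(|X|/k)^{1/6}\rfloor$. Call $X$ \emph{regular} if $\mu_X(\B_t)\le t^{-6}$ for $t=t(X)$. In that case
\begin{equation}\label{reg}
\mu_X(\B_t\mid v)\le t^{-6}|X|/(tk)=O(1/t)\quad\text{for every }v\in X.
\end{equation}
Given also an integer $u_1$ and a family $\R$ of $b$-sets with $b\le2k$, define
\[
\Phi(X)=\sum_{t=\lfloor u_1^{1/6}\rfloor}^{t(X)}t^3\sqrt{\mu_X(\B_t)}+u_1^{2/3}\sqrt{\mu_X(\R)} .
\]

\begin{lemma}\label{proc}
Let $u_1$ be large in terms of $K$. Suppose that $H[X]$ supports a perfect $K$-smooth density whenever $X$ is regular and $|X|\ge u_1k$. If $|X_0|\ge u_1k$ and $\Phi(X_0)\le1/2$, then $H[X_0]$ has a matching whose uncovered set $X$ satisfies $|X|<(u_1+1)k$ and $\mu_X(\R)\le u_1^{-4/3}$. In particular, $X$ contains $\lfloor|X|/b\rfloor$ disjoint $b$-sets outside $\R$ if $b\ge k$.
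\end{lemma}
\begin{proof}
Let $x=|X|/k\ge u_1+1$ and $\Phi(X)\le1$. Then $X$ is regular. Choose $e\sim f$, where $f$ is perfect and $K$-smooth on $H[X]$. The degree-one part of $f^{(2k)}$ vanishes. So \eqref{drift} gives, for $t\le t(X)$,
\[
\E\mu_{X\setminus e}(\B_t)\le\mu_X(\B_t)+\frac{8Kt}{x^2}\sqrt{\mu_X(\B_t)} .
\]
By concavity, the expected increase in $\sqrt{\mu_X(\B_t)}$ is at most $4Kt/x^2$. For $\R$ it is at most $8K/x^2$. Therefore some edge $e$ satisfies
\[
\Phi(X\setminus e)\le\Phi(X)+4Kx^{-7/6}+8Ku_1^{2/3}x^{-2}.
\]
Delete it and repeat. The total increase is $O(Ku_1^{-1/6})\le1/2$, so $\Phi\le1$ throughout. Finally, among $\lfloor|X|/b\rfloor\le u_1$ random disjoint $b$-subsets of the last set $X$, the expected number in $\R$ is less than $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{complete}]
Let $\B_t$ consist of the $th$-sets $Y$ having a vertex $v$ with $\mu_Y(G\mid v)<0.9$. By Lemma~\ref{samp}, $\B_t$ has density at most $e^{-ct}$ for large $t$. By \eqref{reg}, a regular set $X'$ with $|X'|/h$ large has $\mu_{X'}(G\mid v)\ge0.89$ for all $v\in X'$.

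No sequence of such $h$-graphs $G[X']$ is extremal, because $(1-1/h)^h\ge1/4$. By Lemma~\ref{frac} with $l=1$, they all support perfect $K$-smooth densities, for an absolute constant $K$. Apply Lemma~\ref{proc}, with $\R$ the family of non-edges. Choosing first $u_1$ large and then $\kappa_0$ small ensures $\Phi(X)\le1/2$.
\end{proof}

The main point of the next lemma is that regular sets inherit non-extremality.

\begin{lemma}\label{inherit}
Let $k\ge3$, assume (A), (B) or (C), and let $H$ be non-extremal and satisfy \eqref{adeg}. There are constants $K,u_0,t_0$ and families $\B_t$, of density at most $e^{-\sqrt t}$ for $t\ge t_0$, such that for large $n$ every regular $X$ with $|X|\ge u_0k$ supports a perfect $K$-smooth density.
\end{lemma}
\begin{proof}
Let $c_0>0$ be a small absolute constant. On $2k$-sets $Z$, define
\[
g(Z)=1_{\{\sigma(Z)\le c_0\}},\qquad g'(Z)=1_{\{Z\cap W^*=\emptyset\}},\qquad g''(Z)=\sigma(Z)g'(Z),
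\]
where $W^*=\{v\in V:\mu_V(g\mid v)\le1/10\}$. Let $\gamma_t\to0$ sufficiently slowly. Let $\B_t$ consist of the $tk$-sets $Y$ that violate one of the following conditions.
\begin{itemize}
\item[(a)] For each of the functions $1_H,g,g',g''$, the conclusion of Lemma~\ref{samp}(ii) holds with $X=V$ and $\gamma=\gamma_t$.
\item[(b)] All but a fraction $t^{-2}$ of the tails in $Y$ have $d_Y(S)\ge(1-\gamma_t)d(S)$.
\end{itemize}
By Lemma~\ref{samp}(i), a given tail in $Y$ fails in (b) with probability at most $e^{-\gamma_t^2(t-1)/12}$. With Lemma~\ref{samp}(ii), this gives the density bound on $\B_t$.

If the lemma fails, then along a subsequence there are regular sets $X$ with $x=|X|/k\to\infty$ that support no perfect $K$-smooth density, where $K\to\infty$. Put $t=t(X)$. By \eqref{reg} and (a), the four functions have the same averages on $X$ as on $V$, up to $o(1)$. The same holds after conditioning on any $v\in X$.

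In (C), this verifies the degree hypothesis of Lemma~\ref{frac} for $H[X]$. In (A) and (B), choose a random tail $S\ni v$ and a random $tk$-set $Y$ with $S\subseteq Y\subseteq X$. By \eqref{reg} and (b), the inequality in (b) fails with probability at most $O(1/t)+k/(tl)=o(1)$. Since $d_X(S)=\E[d_Y(S)\mid S]$, the hypothesis holds here too. So, along a subsequence, there is $W\subseteq X$ with $|W|=(1+o(1))x$ and $\sigma(X\setminus W)=o(1)$.

\claim{1}{$|(W^*\cap X)\triangle W|=o(x)$.}
By Lemma~\ref{sig}(ii), $g(Z)=1$ for almost all $Z\subseteq X\setminus W$. Put $i_0=\min\{6,k+1\}$, and suppose that $1\le|Z\cap W|\le i_0$. A fraction at least $c$ of the tails in $Z$ avoid $W$. For each of them, a fraction at least $cj/k$ of the heads in $Z\setminus S$ have exactly one vertex in $W$. Here $c$ is absolute. By Lemma~\ref{heavy}, $g(Z)=0$ for almost all such $Z$, provided $c_0$ is small.

By \eqref{lev}, for all but $o(x)$ vertices $v\in X$, the exceptions to these two statements form at most a fraction $1/200$ of the $2k$-sets through $v$. For these vertices,
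\begin{align*}
\mu_X(g\mid v)&\le\tbinom{2k-1}{i_0}k^{-i_0}+\tfrac1{200}+o(1)<0.096&&\text{if }v\in W,\\
\mu_X(g\mid v)&\ge(1-1/k)^{2k-1}-\tfrac1{200}-o(1)>0.12&&\text{if }v\notin W.
\end{align*}
This proves (1).

By (1), $\mu_X(g')=(1-1/k)^{2k}+o(1)$ and $\mu_X(g'')=o(1)$. The same therefore holds on $V$. The first estimate gives $|W^*|=(1+o(1))u$. The second, with Lemma~\ref{sig}(ii), gives $\sigma(V\setminus W^*)=o(1)$. This contradicts non-extremality.
\end{proof}

\begin{lemma}\label{nonext}
Let $k\ge3$ and $u\to\infty$, and let $H$ be non-extremal and satisfy \eqref{deg} with $m=u-O(1)$. Suppose that $k$ is fixed and $r\ge\min\{l,j\}$, or that $k\to\infty$ and $r\ge\varepsilon k$. Then $\nu(H)\ge m+1$ for large $n$.
\end{lemma}
\begin{proof}
Suppose first that $k$ is fixed. Remove the sets given by Lemma~\ref{abs1}. What remains is still non-extremal and satisfies \eqref{adeg}. By Lemmas~\ref{inherit} and~\ref{proc}, with $\R=\emptyset$, it has a matching missing $O(1)$ vertices. Add the perfect matchings of the removed sets. While the matching has at most $m$ edges, it misses at least $k+r\ge k+a-1$ vertices, so an unused absorber enlarges it. Only $O(1)$ such steps are needed.

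Now let $k\to\infty$. It suffices to find a subsequence on which the conclusion holds, so assume that $l/k$ converges. If the limit is $0$, replace $l$ by $1$. This preserves \eqref{adeg} by averaging. It also preserves non-extremality, since in both cases $\sigma$ is comparable to the edge density. From now on we use only \eqref{adeg}, and we are in regime (B) or (C).

Take $K$ and $\B_t$ from Lemma~\ref{inherit}. Fix $u_1$ so large that Lemma~\ref{proc} applies and the first sum in $\Phi(V)$ is at most $1/8$. Apply Lemma~\ref{abs2} with $\xi=\varepsilon/(2u_1+2)$ and $\beta=u_1^{-4/3}/400$. The family $\M$ has density at least $c'/2$.

Let $N$ be a large constant. Choose random disjoint $z$-sets $Z_1,\dots,Z_N$, conditioned on all being in $\M$, and put $X_1=V\setminus\bigcup Z_i$. By asymptotic independence, their joint distribution has bounded density. Let $\R$ consist of the $\lfloor(1+\xi)k\rfloor$-subsets of $X_1$ that are absorbed by at most $u_1$ of the $Z_i$.

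For almost all $R$ we have $\mu_{V\setminus R}(\M)=\mu_V(\M)+o(1)$. Choosing $R$ before the $Z_i$ and using asymptotic independence, we obtain
\[
\E\mu_{X_1}(\R)\le\beta+\mathbb P(\mathrm{Bin}(N,c')\le u_1)+o(1)\le3\beta .
\]
So $\mu_{X_1}(\R)\le6\beta$ with probability at least $1/2$.

For any family $\B$ and $A\sim f$, \eqref{pert} implies
\begin{equation}\label{root}
\E\big|\sqrt{\mu_{X\setminus A}(\B)}-\sqrt{\mu_X(\B)}\big|\le\lambda\|f\| .
\end{equation}
Thus removing the $Z_i$ changes the first sum in $\Phi$ by $O(\sum_{t\le u^{1/6}}t^{7/2}/u)=o(1)$ in expectation. In case (i) of Lemma~\ref{abs2}, put $X_0=X_1$.

In case (ii), extend the tails $Z_i$ to disjoint edges, choosing each head at random from the link in the current vertex set, and let $X_0$ be what remains. With probability $1-o(1)$ these links initially have density at least $(1-o(1))\alpha$. While they have density at least $\alpha/2$, each head has $\|f\|^2\le2/\alpha$. By \eqref{root}, each step then changes the square root of the density of each other link by $O(\sqrt\alpha/u)$ in expectation, and changes $\Phi$ by $o(1)$. So the extension succeeds with probability $1-o(1)$.

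In both cases we may fix an outcome with $\Phi(X_0)\le1/2$. Apply Lemma~\ref{proc}, and let $X$ be the uncovered set. Together with the edges in the absorbers, we have a matching of size $(n-|X|)/k-o(1)$. The set $X$ contains at least $\lfloor|X|/((1+\xi)k)\rfloor$ disjoint sets of size $\lfloor(1+\xi)k\rfloor$ outside $\R$. There are at most $u_1$ of them, so they can be assigned distinct absorbers, and each adds one edge. Since $\xi|X|/k\le\varepsilon/2$, we get $\nu(H)\ge\lfloor n/k-\varepsilon\rfloor\ge m+1$.
\end{proof}

\section{Matchings of bounded size}

When $m$ is bounded, we approximate $H$ by a junta and then remove the error with the Kruskal--Katona theorem. This follows the scheme of \cite{EKL,KL}, but two different biases are needed to account for the tails. A \emph{$q$-random} set contains each element independently with probability $q$.

\begin{lemma}\label{bias}
Fix $m\ge1$ and $0<q<1/(m+1)$, and let $\eta$ be small. Suppose that $\J\subseteq2^J$ has no $m+1$ pairwise disjoint members, with repetitions allowed. Suppose that a $q$-random set $A$ lies in $\J$ with probability at least $1-(1-q)^m-\eta$. Then there is an $m$-set $W\subseteq J$ such that the events $A\in\J$ and $A\cap W\ne\emptyset$ differ with probability $O(\eta)$.
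\end{lemma}
\begin{proof}
For $m=1$ this is Friedgut's stability theorem \cite{Fr2}. For $m\ge2$, apply Theorem~\ref{ling} to the $\lfloor qN\rfloor$-subsets of an $N$-set containing $J$ whose trace on $J$ lies in $\J$, and let $N\to\infty$. Cliques have density tending to $0$, so we obtain a cover. Its $m$-set lies in $J$, because membership is asymptotically independent of any element outside $J$.
\end{proof}

\begin{lemma}\label{bdd}
Fix $m\ge1$, and suppose that $n\to\infty$ and $k/n\to p\in(0,1/(m+1))$. If $H$ satisfies \eqref{deg}, then $\nu(H)\ge m+1$ for large $n$.
\end{lemma}
\begin{proof}
Put $s=m+1$, and suppose that $\nu(H)<s$ along a subsequence on which $l/n\to p_0$. Choose $q,\rho_1,\rho_2>0$ with
\[
p<p_0+(1-p_0)q<\rho_1<\rho_2<1/s .
\]
Let $F$ be the family of all sets containing an edge. Let $\mathbb P_{J,\rho}$ be the product measure with bias $q$ on $J$ and bias $\rho$ elsewhere. For $\rho\in[\rho_1,\rho_2]$, the quantity $\mathbb P_{J,\rho}(F)$ increases with $\rho$ and decreases as $J$ grows.

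\claim{1}{If $|J|$ is bounded and $\rho\ge\rho_1$, then $\mathbb P_{J,\rho}(F)\ge1-(1-q)^m-o(1)$.}
Choose a random tail $S$ outside $J$ and a $q$-random subset $T$ of $V\setminus S$. By Lemma~\ref{KK}, $S\cup T\in F$ with probability at least $1-(1-q)^m-o(1)$. The set $(S\cup T)\setminus J$ is independent of $T\cap J$, and is uniform given its size. With probability $1-o(1)$ it can be coupled inside a $\rho$-random subset of $V\setminus J$. This proves (1).

Fix a small $\eta>0$. Divide $[\rho_1,\rho_2]$ into $\lceil1/\eta\rceil$ equal intervals, numbered from the top, and put $J_0=\emptyset$. Given $J_{i-1}$, choose $\rho^{(i)}$ in the $i$th interval at which the derivative of $\mathbb P_{J_{i-1},\rho}(F)$ is $O(1/\eta)$. By Russo's formula, each of the $2^{|J_{i-1}|}$ restrictions of $F$ has bounded total $\rho^{(i)}$-biased influence. Friedgut's junta theorem \cite{Fr1} says that such a function is $\eta$-close to a function of boundedly many coordinates. So there is a bounded set $J_i\supseteq J_{i-1}$ whose coordinates determine $F$ up to an error $\eta$ under $\mathbb P_{J_{i-1},\rho^{(i)}}$.

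By monotonicity, some $i$ satisfies $\mathbb P_{J_{i-1},\rho^{(i)}}(F)-\mathbb P_{J_i,\rho^{(i)}}(F)\le\eta$. Put $J=J_i$ and $\rho=\rho^{(i)}$. For $A\subseteq J$, let $\pi(A)$ be the probability that $A\cup Z\in F$, where $Z$ is a $\rho$-random subset of $V\setminus J$.

\claim{2}{For a $q$-random $A\subseteq J$, we have $\E\pi(A)(1-\pi(A))\le2\eta$.}
Couple the two measures as $A'\cup Z\supseteq A\cup Z$. Membership of these two sets in $F$ differs with probability at most $\eta$. So membership of $A\cup Z$ agrees with a function of $A'$, except with probability $2\eta$. Resampling $Z$ therefore changes it with probability at most $4\eta$, which proves (2).

Let $\J=\{A:\pi(A)>1-1/s\}$. It has no $s$ pairwise disjoint members, as we see by splitting $V\setminus J$ into $s$ random parts and using a union bound. By (1) and (2), a $q$-random set lies in $\J$ with probability at least $1-(1-q)^m-O(\eta)$. Take $W$ from Lemma~\ref{bias}, and put $U=V\setminus W$.

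By (2) and monotonicity, for each $w\in W$, a $(1/s)$-random subset $T$ of $U$ has $T+w\in F$ with probability $1-O(\eta)$. Splitting $U$ into $s$ random parts shows that such a set $T$ contains an edge with probability $O(\eta)$. The implied constants depend only on $m$ and $q$.

Fix $p<p_1<p_2<1/s$, independently of $\eta$, and put $k_i=\lfloor p_in\rfloor$ and $x_i=\mu_U(H^{(k_i)})$. We have just shown that $x_1\le x_2=O(\eta)$. Let $y$ be the sum, over $w\in W$, of the density of $(k_1-1)$-sets $T\subseteq U$ with $T+w\notin F$.

By Lemma~\ref{KK}, $H^{(k_1)}$ satisfies \eqref{deg}. Averaging over the tails in $U$ gives
\[
x_1\binom{|U|-l}{k_1-l}>y\binom{|U|-l}{k_1-l-1}.
\]
Thus $x_1>0$ and $y<Cx_1$. Now choose random disjoint subsets of $U$, one of size $k_2$ and $m$ of size $k_1-1$. As $\nu(H)<s$, we must have $x_2\le y$. Finally, Lemma~\ref{KK} gives $x_2\ge x_1^\theta$ for a constant $\theta<1$. Therefore $x_1^{1-\theta}>1/C$. Since $C$ and $\theta$ do not depend on $\eta$, this is impossible for small $\eta$.
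\end{proof}

\section{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{full}]
Suppose that the theorem fails for some $\varepsilon$. Then there is a sequence of counterexamples with $n\to\infty$ in which either $k\to\infty$ and $r\ge\varepsilon k$, or $k$ is fixed and $r\ge\min\{l,j\}$.

Adding a new vertex, together with all $k$-sets containing it, gives a counterexample with parameters $n+1$, $m+1$ and $r-k+1$. Doing this while $r\ge2k$, we may assume that $1\le r<2k$, and hence $m=u-O(1)$. Pass to a subsequence on which $m$ is constant or tends to infinity.

The case $m=0$ is trivial. If $m\ge1$ is constant, then $k\to\infty$ and $1/(m+3)\le k/n\le1/(m+1+\varepsilon)$, so Lemma~\ref{bdd} applies to a subsequence. If $m\to\infty$, then either a subsequence is extremal and Lemma~\ref{ext} applies, or the sequence is non-extremal and Lemma~\ref{nonext} applies. Each case gives a contradiction.
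\end{proof}

The divisibility barriers of Han \cite{Han2} show that no constant lower bound on $r$ can replace $r\ge\varepsilon k$. Fix $r\ge0$ and put $q=r+2$. Choose $A\subseteq V$ with $|A|=n/2+O(q)$ and $|A|\equiv-1\pmod q$, and take as edges the $k$-sets $e$ with $|e\cap A|\equiv0\pmod q$. Every matching misses at least $r+1$ vertices of $A$, so $\nu(H)\le m$. If $j$ is large in terms of $q$, $k\ge2qj$, and $n$ is large, then every tail has link density above $1/(2q)+c$, whereas $\alpha\le1/(2q)$. So \eqref{deg} holds. In particular, $3/2$ cannot be replaced by $1$ in Theorem~\ref{main}.

Two questions remain open here. We have not shown that the condition $n\ge n_0$ can be dropped from Theorem~\ref{main}, and our proof gives no explicit value of $n_0$. Also, by Theorem~\ref{full} and the example above, the least lower bound on $r$ that works for all $l$ and $m$ is $o(k)$ and unbounded as $k\to\infty$. We have not determined its order of growth.

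\begin{thebibliography}{99}
\small
\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski, and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.
\bibitem{BCLM} F. Barthe, D. Cordero-Erausquin, M. Ledoux, and B. Maurey, Correlation and Brascamp--Lieb inequalities for Markov semigroups, \emph{Int. Math. Res. Not.} (2011), 2177--2216.
\bibitem{BDE} B. Bollob\'as, D. E. Daykin, and P. Erd\H{o}s, Sets of independent edges of a hypergraph, \emph{Quart. J. Math. Oxford} 27 (1976), 25--32.
\bibitem{CGHW} Y. Chang, H. Ge, J. Han, and G. Wang, Matching of given sizes in hypergraphs, arXiv:2106.16068.
\bibitem{EKL} D. Ellis, N. Keller, and N. Lifshitz, Stability versions of Erd\H{o}s--Ko--Rado type theorems, via isoperimetry, arXiv:1604.02160.
\bibitem{Er} P. Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest.} 8 (1965), 93--95.
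\bibitem{FK} P. Frankl and A. Kupavskii, The Erd\H{o}s matching conjecture and concentration inequalities, arXiv:1806.08855.
\bibitem{Fr1} E. Friedgut, Boolean functions with low average sensitivity depend on few coordinates, \emph{Combinatorica} 18 (1998), 27--35.
\bibitem{Fr2} E. Friedgut, On the measure of intersecting families, uniqueness and stability, \emph{Combinatorica} 28 (2008), 503--528.
\bibitem{Fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang, and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.
\bibitem{GM} C. Godsil and K. Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.
\bibitem{HPS} H. H\`an, Y. Person, and M. Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, \emph{SIAM J. Discrete Math.} 23 (2009), 732--748.
\bibitem{Han1} J. Han, Near perfect matchings in $k$-uniform hypergraphs, \emph{Combin. Probab. Comput.} 24 (2015), 723--732.
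\bibitem{Han2} J. Han, Near perfect matchings in $k$-uniform hypergraphs II, arXiv:1507.02362.
\bibitem{HLWY} J. Han, H. Lu, B. Wang, and F. Yuan, preprint on exact minimum degree thresholds for perfect matchings, 2026; as reported in \cite{MS} and in arXiv:2610.41787.
\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{HZg} H. Huang and Y. Zhang, On a $d$-degree Erd\H{o}s--Ko--Rado theorem, arXiv:2407.14091.
\bibitem{HZ} H. Huang and Y. Zhao, Degree versions of the Erd\H{o}s--Ko--Rado theorem and Erd\H{o}s hypergraph matching conjecture, arXiv:1605.07535.
\bibitem{IKK} Iarovikova, Koshelev, Kupavskii, Noskov, Shubin, Sokolov, Terekhov, and Tian, The Erd\H{o}s matching conjecture for large $n$, arXiv:2612.23446.
\bibitem{KL} N. Keller and N. Lifshitz, The junta method for hypergraphs and the Erd\H{o}s--Chv\'atal simplex conjecture, \emph{Adv. Math.} 392 (2021), 107991.
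\bibitem{Kh} I. Khan, Perfect matchings in 3-uniform hypergraphs with large vertex degree, \emph{SIAM J. Discrete Math.} 27 (2013), 1021--1039.
\bibitem{KOT} D. K\"uhn, D. Osthus, and A. Treglown, Matchings in 3-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 291--305.
\bibitem{Ku} A. Kupavskii, Degree versions of theorems on intersecting families via stability, arXiv:1810.00915.
\bibitem{Li} Z. Ling, On the Erd\H{o}s matching conjecture and its rainbow version, arXiv:2612.27190.
\bibitem{Lo} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979, Problem 13.31.
\bibitem{LYY} H. Lu, X. Yu, and X. Yuan, Nearly perfect matchings in uniform hypergraphs, arXiv:1911.07431.
\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.
\bibitem{NW} Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528.
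\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.
\bibitem{ZCL} H. Zhang, M. Cao, and M. Lu, On degree bounds of $k$-uniform hypergraphs with bounded matching number, arXiv:2605.21208.
\end{thebibliography}
\end{document}
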